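\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}

\title[Surgery with boundary and splitting for free groups]{Surgery with boundary
and splitting for\\ $\mathbf{4}$-manifolds with free fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Krushkal and Lee \cite{KL} obtained two results on closed $4$-manifolds with free
fundamental group whose intersection form is extended from the integers: surgery
works, and the manifold is $s$-cobordant to a connected sum. Their method does not
apply to general boundaries, and it does not produce homeomorphisms. Recent
preprints show that there are real obstacles here. Nonabelian free groups are not
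good \cite{O1}. There are Poincar\'e pairs with free fundamental group, trivial
$\pi_2$ and no surgery obstruction which are not homotopy equivalent to manifolds,
and the $s$-cobordism theorem fails for some closed aspherical $4$-manifolds
\cite{O2}. We prove a positive result in each of the two directions. The first says
that, for unimodular extended forms, surgery with a given boundary can fail only
when the second Betti number is small compared to the genus of the boundary.

Manifolds are compact, oriented and topological. Let $F$ be the free group of rank
$n$, and $\Lambda=\Z F$. A {\em cut system} in a connected manifold is a union of
$n$ disjoint, connected, locally flat, properly embedded hypersurfaces with
connected complement. It determines an epimorphism of the fundamental group onto
$F$. For a closed $3$-manifold $Y$ every epimorphism $\pi_1(Y)\to F$ arises in this
way, and its {\em genus} is the least total genus of a cut system inducing it.

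\begin{theorem} \label{surgery} \sl
Let $(X,Y)$ be a $4$-dimensional Poincar\'e pair with $\pi_1(X)=F$, where $Y$ is a
connected $3$-manifold and $\pi_1(Y)\to F$ is an epimorphism of genus $g$. Suppose
the intersection form on $\pi_2(X)$ is $Q\otimes\Lambda$, with $Q$ a unimodular form
over $\Z$. Let $f$ be a degree $1$ normal map to $X$ which is the identity on $Y$ and
has trivial Wall obstruction. Assume that
\[ \operatorname{rank} Q\geq 2g, \qquad\text{or}\qquad
Q \text{ is odd and } \operatorname{rank} Q\geq g+2. \]
Then $X$ is homotopy equivalent, relative to $Y$, to a manifold. If $Q$ is even, the
homotopy equivalence may be chosen normally bordant to $f$.
\end{theorem}

The form $Q$ may be definite. When $g=0$ there is no restriction on the rank, which
corresponds to the closed case of \cite{KL}. The examples in \cite[\S 3]{O2} show
that some restriction is needed in general. Here is a consequence for links. {\sl A
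good boundary link with Seifert surfaces of total genus $g$ bounds disjoint
null-homologous disks, with free complement group, in every punctured closed
simply-connected $4$-manifold with $b_2\geq 2g$.} For instance, the Whitehead double
of the Borromean rings bounds such disks in the punctured $E_8$-manifold.

Given a cut system $P=P_1\amalg\dots\amalg P_n$ in a $4$-manifold $M$, we write $V$
for $M$ cut open along $P$, and $P_i^{\pm}\subset\partial V$ for the two copies of
$P_i$. Call $P$ {\em simple} if $V$ is simply-connected. In that case $\pi_1(M)=F$.
If $M$ is closed and $P$ is simple, then $2\dim H_1(P;\Z/p)\leq b_2(M)$ for every
prime $p$; see (\ref{rank}) below.

\begin{theorem} \label{splitting} \sl
Let $M$ be a closed $4$-manifold with indefinite intersection form and
$b_2(M)\geq 7$. Then $M$ is homeomorphic to a connected sum of
$\sharp^n S^1\times S^3$ with a simply-connected manifold if and only if it has a
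simple cut system $P$ with $2\dim H_1(P;\Z/p)<b_2(M)$ for every prime $p$.
\end{theorem}

Nothing is assumed here about the form over $\Lambda$. Manifolds satisfying the
criterion are determined up to homeomorphism by $n$, the integral intersection form
and the Kirby--Siebenmann invariant, so two of them which are $s$-cobordant are
homeomorphic. The theorem also gives a bound for an arbitrary closed $M$ with
$\pi_1(M)=F$. Choose any cut system, and suppose $\pi_1(V)$ is normally generated by
$m$ elements. These are null-homotopic in $M$, so surgery on them gives a simple cut
system in $M\sharp^m S^2\times S^2$. Thus {\sl $M\sharp^k S^2\times S^2$ is
homeomorphic to a connected sum as above whenever $k>m$ and $b_2(M)+2k\geq 7$.}

Both proofs push a hypersurface across an embedded disk in $V$. The homology class
of the disk is chosen so that the new cut system is again simple, and then only the
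simply-connected disk embedding theorem is needed. For theorem \ref{surgery} we
induct on $g$. Two $2$-handles lower the genus of the boundary and contribute a
hyperbolic plane. One basis vector of this plane lies in $V$, but has no dual there.
A single push supplies a dual, and the plane is surgered out. For theorem
\ref{splitting} the pushes carry out a Euclidean algorithm on the order of $H_1(P)$,
ending with homology spheres.

Moving a hypersurface across handles is the classical method of codimension one
splitting \cite{C}. Our way of finding a curve on which to lower the genus goes back
to Waldhausen \cite{W}; compare the description of Seifert matrices of good boundary
links in \cite{CKP}. For $n=1$ the group is good, and a splitting theorem for
sufficiently indefinite forms, with no condition on cuts, is proved in \cite{HT}. If
$V$ already has several $S^2\times S^2$ summands, a version of theorem
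\ref{splitting} can be obtained by gluing one pair $P_i^\pm$ at a time and using
cancellation for infinite cyclic groups \cite{CrS}. We do not assume such summands.

\vspace{.2cm}

\noindent
{\bf Remark.} The manifolds constructed for theorem \ref{surgery} have simple cut
systems. For any such manifold, the Mayer--Vietoris sequence gives a surjection
$\pi_2(M)\to H_1(P)\otimes\Lambda$, and $H_1(P)$ has rank at least $g$. So $b_2\geq g$
is necessary for a simple cut system, and for odd forms our bound is within two of
this. We do not know whether the rank required for arbitrary solutions grows with
$g$. Nor do we settle the $s$-cobordism conjecture for closed manifolds with free
fundamental group. In particular, we cannot decide whether every homotopy
$\sharp^n S^1\times S^3$ is standard.

\vspace{.2cm}

We begin with the embedding theorem and two lemmas used in both proofs. Let $V$ be
simply-connected, and let $d$ be an absolute or relative class of dimension $2$. An
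{\em even dual} of $d$ is a class $c\in H_2(V)$ with $d\cdot c=1$ and $c\cdot c$ even.
Such a $c$ is represented by a framed immersed sphere. We use the following form of
Freedman's theorem \cite{F}; see \cite[\S 10.5]{FQ} and \cite{KPRT}.

\vspace{.2cm}

\noindent
(E) {\sl If $d\in H_2(V)$ has an even dual, it is represented by a locally flat
sphere with simply-connected complement. The same holds, with a disk in place of a
sphere, for a relative class whose boundary is a given knot in $\partial V$.}

\begin{lemma} \label{push} \sl
Let $P$ be a simple cut system, and $\gamma$ a knot in the interior of $P_i$. Suppose
$d\in H_2(V,P_i^{\pm})$ has boundary $[\gamma]$ and has an even dual. Then there is a
simple cut system with the same boundary, in which $P_i$ is replaced by a surgery on
$\gamma$. The new complement is obtained from $V$ by deleting a neighborhood of a
disk representing $d$ and attaching a $2$-handle along the copy of $\gamma$ in
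$P_i^{\mp}$.
\end{lemma}

\noindent
{\em Proof.}
Take the disk $D$ given by (E), and push $P_i$ across its normal disk bundle. This
transfers a neighborhood of $D$ to the other side of $P_i$, where it is a $2$-handle.
Since $V\smallsetminus D$ is simply-connected, so is the new complement.
\qed

\vspace{.3cm}

Let $L$ be a finitely generated free abelian group with a symmetric form, and let
$\lambda\co L\to L^*$ be its adjoint. Write $\rho_p(L)$ for the rank of the form
modulo $p$, and $w\co L\to\Z/2$ for the homomorphism $c\mapsto c\cdot c$. Since $w$
vanishes on the radical of $L/2L$, it lies in the image of $\lambda$ modulo $2$.

\begin{lemma} \label{choice} \sl
{\rm (a)} If $d\in L^*$ is primitive and $d\neq w$ modulo $2$, then $d$ has an even
dual. If in addition the form on $L$ is odd, so is its restriction to $\ker d$.

{\rm (b)} Let $d_0\in L^*$, and let $S$ be a finite set of primes with
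$\rho_p(L)\geq 2$ for $p\notin S$. For $p\in S$ let $\delta_p\in L^*/pL^*$ be a
non-zero element in the reduction of the coset $d_0+\lambda(L)$. Then this coset
contains a primitive $d$ which reduces to $\delta_p$ for each $p\in S$.
\end{lemma}

\noindent
{\em Proof.}
(a) Modulo $2$ we have $d\notin\{0,w\}$, so there is an even class $c_1$ with
$d(c_1)=2k+1$. If $d(c_2)=1$, then $c_1-2kc_2$ is an even dual. If $w$ vanishes on
$\ker d$, then $w$ is $0$ or $d$ modulo $2$, which proves the second statement.

(b) By the Chinese remainder theorem we may assume that $d_0$ reduces to each
$\delta_p$. Let $q$ be the product of the primes in $S$. Put $\lambda$ in Smith normal
form. Its first two diagonal entries $e_1,e_2$ are divisible only by primes in $S$.
We may change the first two coordinates $u_1,u_2$ of $d_0$ by multiples of $qe_1$ and
$qe_2$. First make $u_1$ non-zero. Then make $u_2$ prime to each prime factor of
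$u_1$ outside $S$.
\qed

\vspace{.5cm}

\noindent
{\em Proof of theorem} \ref{surgery}.
Since $F$ has cohomological dimension one, duality identifies $H_2(X,Y;\Lambda)$ with
the dual of $\pi_2(X)$. The form is nonsingular, so $H_1(Y;\Lambda)=0$. We first
construct a manifold with the correct boundary and form, and then map it to $X$.

\begin{proposition} \label{filling} \sl
Let $\Sigma$ be a cut system of total genus $g$ in a closed $3$-manifold $Y$ with
$H_1(Y;\Lambda)=0$. Let $Q$ satisfy one of the two conditions in theorem
\ref{surgery}. Then $Y$ bounds a $4$-manifold $M$ with intersection form
$Q\otimes\Lambda$, containing a simple cut system with boundary $\Sigma$. If $Q$ is
odd, the Kirby--Siebenmann invariant of $M$ may be prescribed.
\end{proposition}

\noindent
{\em Proof.}
Let $r=\operatorname{rank}Q$. We prove in addition that $H_2(V)$ has the same parity
as $Q$, and that one of the following holds, according to which condition is assumed:
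\begin{itemize}
\item[(i)] $\rho_p(H_2(V))\geq r-2g$ for all $p$;
\item[(ii)] $H_2(V)$ is nondegenerate of rank $r-g$, and its radical modulo $p$ has
dimension at most one for all $p$.
\end{itemize}

If $g=0$, then $Y=Y_1\sharp^n S^1\times S^2$, where $Y_1$ is a homology sphere. Let
$\Delta$ be a contractible manifold bounded by $Y_1$, and let $N$ be a closed
simply-connected manifold with form $Q$ \cite{F}. Take
$M=N\sharp(\Delta\natural^n S^1\times D^3)$, cut along $3$-balls. For odd $Q$ both
values of the Kirby--Siebenmann invariant occur. The inductive step consists of
adding a smooth cobordism and doing a surgery, so it preserves this invariant.

Suppose $g>0$, and let $Y_0$ be $Y$ cut open along $\Sigma$. The Mayer--Vietoris map
$H_1(\Sigma)\otimes\Lambda\to H_1(Y_0)\otimes\Lambda$ is onto. Applying the
augmentation, $H_1(Y_0)$ is a quotient of $\Z^{2g}$. Its rank is at least $2g$, the
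genus of $\partial Y_0$, so it is torsion-free. The group $H_1(Y;\Lambda)$ is the
colimit of a tree of abelian groups, with vertex groups $H_1(Y_0)$ and edge groups
$H_1(\Sigma_i)$. If all the maps $H_1(\Sigma_i^{\pm})\to H_1(Y_0)$ were injective,
the edge groups would inject into this colimit, which is zero. So one of these maps
has a kernel, and the kernel contains a primitive class. Exchanging the names of the
sides if necessary, we get a non-separating curve $a\subset\Sigma_i$ such that $a^+$
bounds a surface $T$ in $Y_0$. As $a^+$ is primitive in $H_1(\partial Y_0)$, the class
of $T$ is primitive. Hence there is a knot $\beta\subset Y_0$ with $\beta\cdot T=1$.

Let $C$ be obtained from $Y\times I$ by attaching a $2$-handle $h_1$ along $a$, with
the framing given by $\Sigma_i$, and a $2$-handle $h_2$ along $\beta$. Let $x$ be the
union of $T$ and the core of $h_1$. Let $y\in H_2(C;\Lambda)$ be the union of the core
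of $h_2$ and a null-homology of $\beta$ in the $F$-cover of $Y$. The lifts of $T$ lie
in distinct copies of $Y_0$, and they miss the lifts of $\Sigma$. Therefore
$x\cdot x=0$ and $x\cdot y=\pm1$ over $\Lambda$. Choose the framing of $h_2$ so that
the coefficient of the identity in $y\cdot y$ is even. Then $x,y$ span an even
nonsingular plane. It follows that the new boundary component $Y'$ has
$H_1(Y';\Lambda)=0$. It contains a cut system $\Sigma'$ of genus $g-1$, obtained by
compressing $\Sigma$ along $a$. The trace of the compression is a $3$-manifold
$R\subset C$.

Let $M'$, $P'$, $V'$ be given by induction for $(Y',\Sigma')$, and put $L=H_2(V')$.
In both cases (i) and (ii), the bound on $r$ gives $\rho_p(L)\geq2$ for all $p$. Set
\[ \widehat M=C\cup_{Y'}M', \qquad \widehat P=R\cup P', \]
and let $\widehat V$ be the complement. The hypersurface $R$ cuts $h_1$ into two
balls, each attached to the $Y'$ side along a $3$-ball. So, up to homotopy,
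$\widehat V$ is $V'$ together with the $2$-handle dual to $h_2$. In particular,
$\widehat P$ is simple. The class $x$ is represented by a closed surface in
$\partial\widehat V$, made of $T$ and the compressing disk in $R^+$. It runs
algebraically once over the handle dual to $h_2$, because $\beta\cdot T=1$. Thus
\[ H_2(\widehat V)=L\oplus\Z x, \qquad
\pi_2(\widehat M)=\pi_2(M')\perp\langle x,y\rangle, \]
and $x$ lies in the radical of $H_2(\widehat V)$. The second equality holds because
the plane $\langle x,y\rangle$ maps isomorphically onto $H_2(C,Y';\Lambda)$.

Choose a curve $b\subset\Sigma_i$ meeting $a$ once, and push it into the interior of
$R$. In $\partial\widehat V$, the copy $b^+$ meets the surface $x$ once, while $b^-$
is disjoint from it. Take any class in $H_2(\widehat V,\widehat P_i^-)$ with boundary
$b^-$. It pairs trivially with $x$, and it defines an element $d_0\in L^*$. Adding
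classes of $L$, we can replace $d_0$ by any $d\in d_0+\lambda(L)$.

We choose $d$ primitive and different from $w$ modulo $2$, using lemma \ref{choice}.
This is possible since $\rho_p(L)\geq2$ for all $p$; in particular the coset has at
least four elements modulo $2$. Then $\ker d\subset L$ has the parity of $Q$, and
$\rho_p(\ker d)\geq\rho_p(L)-2$. So $\ker d$ satisfies (i) if $L$ does.

In case (ii) we choose more carefully. Let $S$ consist of the primes dividing
$2\det L$ and one further prime $\ell$. Let $p\in S$.
\begin{itemize}
\item If $d_0$ is not in the image of $\lambda$ modulo $p$, let $\delta_p=d_0$. Then
$\ker d$ is nonsingular modulo $p$.
\item Otherwise let $\delta_p=\lambda(z)$, with $z\cdot z\neq0$ modulo $p$. Then the
radical modulo $p$ is unchanged on passing to $\ker d$. For $p=2$ we can arrange
$\delta_2\neq w$, because an odd form of rank at least two over $\Z/2$ has at least
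two orthonormal vectors.
\end{itemize}
For $p\notin S$, the reduction of $\ker d$ is a hyperplane in a nonsingular space, so
its radical has dimension at most one. Finally $\ker d$ is nondegenerate, since it is
nonsingular modulo $\ell$. Thus $\ker d$ satisfies (ii).

Apply lemma \ref{push} to $b^-$ and the chosen class. The new complement $V''$ has
\[ H_2(V'')=\ker d\oplus\Z x\oplus\Z y', \]
where $y'$ runs once over the handle attached along $b^+$. We may take $x\cdot y'=1$.
If $Q$ is even, then the form of $\widehat M$ is even, so $y'$ is an even dual of $x$.
If $Q$ is odd, we obtain an even dual by adding to $y'$ an odd class of $\ker d$, if
necessary. By (E), $x$ is represented by a sphere in $V''$ with simply-connected
complement. Its normal bundle is trivial. Let $M$ be the result of surgery on this
sphere. The cut system is untouched and remains simple, and its complement has
intersection form $\ker d$. The form on $\pi_2(M)$ is
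$x^{\perp}/x\Lambda\cong\pi_2(M')$, as required.
\qed

\vspace{.3cm}

Returning to the theorem, write $f\co M_1\to X$. After surgery on circles and
stabilization we may assume that $f$ is an isomorphism on $\pi_1$, and that the
kernel $K$ of $\pi_2(f)$ is hyperbolic \cite[Chapter 11]{FQ}. Then
$\pi_2(M_1)\cong(Q\otimes\Lambda)\perp K$. Take $M$ from proposition \ref{filling},
with the same Kirby--Siebenmann invariant as $M_1$ if $Q$ is odd.

The manifolds $M$ and $M_1$ have the same signature. If $Q$ is odd, neither universal
cover is spin. If $Q$ is even, both manifolds are spin, and their spin structures can
be made to agree on $Y$, because $H^1(Y;\Z/2)=H^1(F;\Z/2)$. The oriented and spin
topological bordism groups of $BF$ in dimension four are those of a point. By stable
classification \cite{K}, after a further stabilization we may therefore identify
\[ M_1=M\sharp^k S^2\times S^2, \]
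relative to $Y$ and over $BF$. Let $K_0\subset\Pi=\pi_2(M_1)$ be spanned by the $k$
summands. The forms $K_0$ and $K$ are isometric, and so are their orthogonal
complements. Choose an isometry $\psi$ of $\Pi$ with $\psi(K_0)=K$. We show that
$\psi$ is stably induced by a homeomorphism.

Denote the intersection form over $\Lambda$ by $\langle\ ,\ \rangle$, linear in the
second variable. Let $z_1,\dots,z_s$ be a basis of $\Pi$. Put $J=0$ if $Q$ is even,
and otherwise let $J$ be the form of
${\mathbb{CP}}^2\sharp\overline{\mathbb{CP}}{}^2$, extended to $\Lambda$. Add this
summand to $M_1$, together with $s$ copies of $S^2\times S^2$ having hyperbolic bases
$e_j,f_j$. Extend $f$ by collapsing the new summands.

Suppose $v=(v_1,\dots,v_s)$ is a tuple in $\Pi\oplus J$ with Gram matrix $\mu+\mu^*$.
The transvection $\tau(e,v,\mu)$ fixes each $e_j$ and is given by
\[ z\mapsto z-\sum_j e_j\langle v_j,z\rangle\quad(z\in\Pi\oplus J),\qquad
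f_k\mapsto f_k+v_k-\sum_j e_j\mu_{jk}. \]
Define $\tau(f,v,\mu)$ by exchanging the roles of the $e_j$ and $f_j$. After at most
one more stabilization, these transvections are induced by homeomorphisms fixing the
boundary and $\pi_1$; see \cite[Theorem 1.5]{CS} and \cite[\S 2]{HK}.

Let $v_j$ be $z_j$, plus a vector of square one in $J$ if $z_j$ is odd. Since $F$ has
no elements of order two, the Gram matrix of $v$ has the form $\mu+\mu^*$. Let
$\xi\co\Pi\to\Lambda^s$ be the isomorphism $\xi(z)=(\langle z_j,z\rangle)_j$, and
extend $\psi$ by the identity on $J$. For $z\in\Pi$, the transvections
$\tau_1=\tau(e,-v,\mu)$ and $\tau_3=\tau(e,-\psi v,\mu)$ satisfy
\[ \tau_1(z)=z+e\,\xi(z), \qquad \tau_3(\psi z)=\psi z+e\,\xi(z). \]
Define a tuple $c$ in $\Pi$ and a matrix $\nu$ by
\[ c\,\xi(z)=\psi z-z, \qquad
\xi(z)^*\nu\,\xi(z')=-\langle\psi z-z,z'\rangle. \]
Because $\psi$ is an isometry, $\nu+\nu^*$ is the Gram matrix of $c$. Substitution
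shows that $\tau_2=\tau(f,c,\nu)$ takes $z+e\,\xi(z)$ to $\psi z+e\,\xi(z)$. Hence
$\tau_3^{-1}\tau_2\tau_1$ restricts to $\psi$ on $\Pi$, and so it preserves the
orthogonal complement of $\Pi$.

Compose $f$ with a homeomorphism inducing this isometry. We get a map
$M\sharp B\to X$, with $B$ closed and simply-connected, whose kernel on $\pi_2$ is
exactly $H_2(B)\otimes\Lambda$. The punctured $B$ is homotopy equivalent to a wedge of
$2$-spheres, so the map is null-homotopic on it. We obtain a map $M\to X$ which is the
identity on $Y$ and an isomorphism on $\pi_1$ and $\pi_2$. By duality it is a homotopy
equivalence. If $Q$ is even, then $B$ is a sum of copies of $S^2\times S^2$, and
surgering them gives a normal bordism to $f$.
\qed

\vspace{.3cm}

For the statement about links, apply proposition \ref{filling} to the zero surgery on
the link, and attach $2$-handles to $M$ along the meridians. The result is
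simply-connected, with boundary $S^3$ and form $Q$. For odd $Q$ its Kirby--Siebenmann
invariant can be prescribed, so by \cite{F} it is the given punctured manifold. The
cocores of the handles are the required disks.

\vspace{.5cm}

\noindent
{\em Proof of theorem} \ref{splitting}.
A connected sum has a simple cut system of $3$-spheres, which gives one implication.
For the other, let $P$ be simple. Put $r=b_2(M)$, $L=H_2(V)$, $A_i=H_1(P_i)$ and
$a_p=\dim H_1(P;\Z/p)$. From $\chi(V)=\chi(M)$ it follows that $L$ has rank $r$. The
cokernel of $\lambda\co L\to L^*=H_2(V,\partial V)$ is
$H_1(\partial V)=\bigoplus_i(A_i\oplus A_i)$. Therefore
\begin{equation} \label{rank}
\rho_p(L)=r-2a_p.
\end{equation}
The hypothesis says that $\rho_p(L)>0$ for all $p$. We use lemma \ref{push} to make
all the $A_i$ trivial.

Consider a push along a class $d$ with boundary $\gamma\subset P_i^+$, and let $A_i'$
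be the new group. It has a cyclic subgroup, generated by the dual knot, with quotient
$A_i/\langle\gamma\rangle$. If $\gamma\neq0$ in $A_i/pA_i$, the dual knot vanishes
modulo $p$, and $a_p$ drops by one. If all the $A_j$ are finite, then $L$ is
nondegenerate, with the same rank and signature as $H_2(M)$, and $d\cdot d$ is a
well-defined rational number. It measures the surgery framing against the rational
longitude of $\gamma$. So if $d\cdot d\neq0$, then $A_i'$ is finite and
\begin{equation} \label{order}
|A_i'|=|A_i|\,|d\cdot d|.
\end{equation}

{\em Step 1: the groups $A_i$ can be made finite.} If $A_i$ is infinite, let $\gamma$
generate an infinite cyclic summand. A closed surface in $P_i^+$ meeting $\gamma$
algebraically once has square zero in $V$. It is an even dual of any class with
boundary $\gamma$. The push lowers $b_1(P)$ and every $a_p$ by one.

\vspace{.1cm}

{\em Step 2: we can arrange that $a_2=0$, and $a_p\leq1$ for odd $p$.} If $a_2>0$,
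choose $i$ with $|A_i|$ even. Otherwise, choose an odd prime with $a_p\geq2$ and an
index $i$ such that $p$ divides $|A_i|$. Pick $\gamma$ which is non-zero in
$A_i/\ell A_i$ for every prime $\ell$ dividing $|A_i|$. Let $d_0\in H_2(V,P_i^+)$ have
boundary $\gamma$. Apply lemma \ref{choice}, with $S$ consisting of the primes
dividing $2|H_1(P)|$ and one further prime. For $\ell\in S$ choose $\delta_\ell$ as
follows.
\begin{itemize}
\item If $\ell$ divides $|A_i|$, let $\delta_\ell=d_0$. This is not in the image of
$\lambda$ modulo $\ell$. In particular it is non-zero, and differs from $w$ if
$\ell=2$.
\item If $\ell$ is odd and does not divide $|A_i|$, then $d_0$ lies in the image of
$\lambda$ modulo $\ell$. Since $\rho_\ell(L)>0$, we can take
$\delta_\ell=\lambda(z)$ with $z\cdot z\neq0$ modulo $\ell$. Then $d\cdot d$ is a unit
at $\ell$.
\item If $\ell=2$ does not divide $|A_i|$, then $a_2=0$ by the choice of $i$. Take any
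$\delta_2$ other than $0$ and $w$.
\end{itemize}
The resulting $d$ has an even dual, and $d\cdot d\neq0$. After the push, $a_\ell$ has
dropped by one for the primes dividing $|A_i|$. By (\ref{order}) it is unchanged for
the other odd primes in $S$. For every remaining prime it was zero, and is now at most
one. So the inequalities $\rho_\ell(L)>0$ persist. The sum
$\sum_{\ell\ \mathrm{odd}}\max(a_\ell-1,0)$ never increases. A push made when
$a_2>0$ lowers $a_2$, and a push made when $a_2=0$ lowers this sum. Hence the process
terminates, with the $A_i$ cyclic of pairwise coprime odd orders.

\vspace{.1cm}

{\em Step 3: the groups $A_i$ can be made trivial.} We treat one index at a time,
keeping $A_i$ finite cyclic and leaving the other groups unchanged. Throughout,
$a_2\leq1$, and $a_p\leq2$ for odd $p$. Since $r\geq7$, equation (\ref{rank}) gives
$\rho_2(L)\geq5$ and $\rho_p(L)\geq3$. Consequently, for every prime $p$, the lattice
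$L_p=L\otimes\Z_p$ over the $p$-adic integers has an orthogonal summand with
hyperbolic basis $e_p,f_p$ \cite[\S\S 92--93]{OM}.

Suppose $A_i\neq0$, with generator $\gamma$, and let $d_0\in H_2(V,P_i^+)$ have
boundary $\gamma$. View $L^*$ as a subgroup of $L\otimes\Q$. The linking form of $P_i$
is nonsingular, so $d_0\cdot d_0$ is not an integer. Choose
\[ t\in d_0\cdot d_0+2\Z \qquad\text{with}\qquad 0<|t|<1. \]
Let $d_p'$ be the projection of $d_0$ to the orthogonal complement of $e_p,f_p$. Then
$d_p'\in d_0+L_p$, and $t-d_p'\cdot d_p'=2k_p$ for some $k_p\in\Z_p$. The vector
\[ d_p=d_p'+e_p+k_pf_p\in d_0+L_p \]
has square $t$, and $d_p\cdot f_p=1$.

Let $S$ be the set of primes dividing $2\det L$, or the numerator or denominator of
$t$. The space $L\otimes\Q$ is indefinite of dimension at least seven, so it
represents $t$. Strong approximation \cite[104:3]{OM} gives $d\in L\otimes\Q$ with
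$d\cdot d=t$, such that $d\in d_p+pL_p$ for $p\in S$ and $d\in L_p$ for $p\notin S$.
Then $d\in d_0+L$. For $p\in S$ the number $d\cdot f_p$ is a unit at $p$, and for
$p\notin S$ so is $d\cdot d$. Hence $d$ is primitive in $L^*$. It differs from $w$
modulo $2$, since $w(f_2)=0$. By lemma \ref{choice} it has an even dual, and lemma
\ref{push} applies. The new group $A_i'$ is cyclic because $\gamma$ generates $A_i$.
It is smaller than $A_i$ by (\ref{order}). Repeating the push, we reach $A_i=0$.

\vspace{.1cm}

Now every $P_i$ is a homology sphere. Let $\Delta_i$ be a contractible manifold
bounded by $P_i$. Drill out arcs in $V$ to connect its boundary components. The result
is simply-connected, and its boundary is a homology sphere. Such manifolds are
classified, relative to the boundary, by the intersection form and the
Kirby--Siebenmann invariant \cite{F}, \cite{B}. So it is the connected sum of a closed
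simply-connected manifold $N$ with the boundary connected sum of all the $\Delta_i$ and
$-\Delta_i$. Filling the arcs back in gives
\[ V\cong N\,\sharp\,\Delta_1\,\sharp\,(-\Delta_1)\,\sharp\cdots\sharp\,
\Delta_n\,\sharp\,(-\Delta_n), \]
relative to the boundary. Identifying $P_i^+$ with $P_i^-$ replaces
$\Delta_i\sharp(-\Delta_i)$ by the connected sum of $S^1\times S^3$ with the double of
$\Delta_i$. This double is a homotopy $4$-sphere, hence homeomorphic to $S^4$
\cite{F}. Therefore $M\cong N\sharp^n S^1\times S^3$.
\qed

\end{document}
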